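\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\mbox{$\mathit{#1}$}}

\begin{document}

\title{Memory-Adjustable Output-Sensitive Convex Hulls\\ with Matching Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the planar convex-hull problem on a random-access machine with read-only input, write-only output, and $O(S)$ bits of workspace. For $N$ points, Darwish, Elmasry, and Katajainen achieved $O(N^2/S+N\lg S)$ time and asked how the trade-off depends on the number $h$ of extreme points. (Here $\lg x$ means $\log_2\max\{2,x\}$.)
We give a randomized algorithm that runs in $O((Nh/S+N\lg S)\lg N)$ expected time. It reports the hull edges in arbitrary order for any $S\ge\lg N$, and in clockwise order for any $S\ge\lg^2N$.
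We also prove that, for $h\le N^{1-\eps}$, every algorithm that inspects the input through polynomial sign tests on a bounded number of points needs $\Omega(Nh\lg N/S)$ time, even if it may report the extreme points in any order. In this model the optimal space-time product for finding the extreme points is therefore $\Theta(Nh\lg N)$ whenever $S\lg S\le h\le N^{1-\eps}$. For algorithms with unrestricted access to the coordinates, we prove a lower bound of $\Omega(Nh/S)$ for all $h$.
\end{abstract}

\section{Introduction}

\subsection{Problem Area}
With linear memory, the convex hull of $N$ points in the plane, $h$ of which are extreme, can be computed in optimal $O(N\lg h)$ time \cite{KS86,Cha96}. With read-only input and a constant number of words, gift wrapping takes $O(Nh)$ time \cite{Jar73}. We are interested in what happens between these extremes; see \cite{BKM18} for a survey of such trade-offs.

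For a workspace of $O(S)$ bits, Chan and Chen \cite{CC07} obtained $O((N^2/S)\lg N+N\lg S)$ time. Darwish, Elmasry, and Katajainen \cite{DE14,DEK15} improved this to $O(N^2/S+N\lg S)$ using adjustable navigation piles. This matches the $\Omega(N^2)$ space-time product for sorting \cite{Bea91}, but the reduction from sorting makes every point extreme. For small $h$, time $O(N\lg N)$ is known when $O(hN^{\delta})$ words are available, for a fixed $\delta>0$ \cite{CC07}; see also \cite{FLT18}. That does not help when the output is larger than the workspace. The third open problem of \cite{DEK15} asks for the exact trade-off, in terms of $N$ and $h$, for reporting the extreme points in any order.

\subsection{Model of Computation}
We use the restricted RAM of \cite{DEK15}. The points lie in a read-only array, the output is a write-only stream of indices, and the workspace consists of words of $\Theta(\lg N)$ bits. As in that paper, no two points share an $x$- or a $y$-coordinate. Collinear points are allowed, and a point in the interior of a hull edge is not extreme. An algorithm may draw fresh random bits, but must store those it wants to reuse. Our space bounds hold in the worst case.

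We distinguish two ways of accessing the points. In the \emph{test model}, a step obtains the sign of a polynomial in the coordinates of at most $d$ input points, where $d$ is a constant. The degree and the real coefficients are arbitrary. The workspace holds bits, not real numbers. Coordinate comparisons, orientation tests, and slope comparisons are all of this form, so the model covers gift wrapping, the algorithm of \cite{DEK15}, and our algorithms (with $d=4$). In the \emph{general model}, the coordinates are integers of $O(\lg N)$ bits, and a step may read a point and do anything with it.

\subsection{Our Results}
Table~\ref{tab} compares our bounds with the earlier ones.

In the first part of the paper, we report the hull edges, and hence the extreme points, in $O((Nh/S+N\lg S)\lg N)$ expected time for any $S\ge\lg N$ (Theorem~\ref{thm:any}). The value of $h$ need not be known, and the output is always correct. When $S\lg S\le h=o(N/\lg N)$, this improves on \cite{DEK15} by a factor of $N/(h\lg N)$ and on gift wrapping by a factor of $S/\lg N$.

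In the second part, we obtain the same bound with clockwise output, for $S\ge\lg^2N$ (Theorem~\ref{thm:order}). A deterministic variant loses a polylogarithmic factor (Theorem~\ref{thm:det}).

In the third part, we prove lower bounds. The bound of \cite{DEK15} suggests $Nh/S$ as the right main term, and we show that this much time is necessary in the general model (Theorem~\ref{thm:general}). In the test model it is not sufficient: for any fixed $\eps>0$ and $h\le N^{1-\eps}$, the time must be $\Omega(Nh\lg N/S)$ (Theorem~\ref{thm:test}). This settles the open problem, in the test model, for $S\lg S\le h\le N^{1-\eps}$. It also shows that gift wrapping is optimal for $S=O(\lg N)$ and $h\le N^{1-\eps}$. The remaining ranges are discussed in Section~\ref{sec:open}.

\begin{table}[tb]
\caption{Time needed for planar convex hulls with $O(S)$ bits of workspace, $S\ge\lg N$. The lower bounds hold for any output order and for randomized algorithms.}
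\label{tab}
\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Reference}&\textbf{Time}&\textbf{Conditions}\\
\hline
\cite{Jar73}&$O(Nh)$&\\
\cite{CC07}&$O(N\lg N)$&$S\ge hN^{\delta}\lg N$\\
\cite{DE14,DEK15}&$O(N^2/S+N\lg S)$&\\
Theorem~\ref{thm:any}&$O((Nh/S+N\lg S)\lg N)$ expected&any order\\
Theorem~\ref{thm:order}&$O((Nh/S+N\lg S)\lg N)$ expected&$S\ge\lg^2N$\\
Theorem~\ref{thm:det}&$(Nh/S+N)\lg^{O(1)}N$&\\
\hline
Theorem~\ref{thm:general}&$\Omega(Nh/S)$&general model\\
Theorem~\ref{thm:test}&$\Omega(Nh\lg N/S)$&test model, $h\le N^{1-\eps}$\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Related Models}
The closest earlier result is due to Farach-Colton, Li, and Tsai \cite{FLT18}. In the \emph{W-stream model}, where the input tape may be rewritten, they compute the hull in $O(h/s+\lg N)$ passes with high probability, using $s$ words. We reach the same number of passes in expectation without writing to the input. They also prove that $\Omega(h/S)$ passes are needed with $S$ bits. That bound concerns sequential access and does not apply to a RAM.

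\subsection{Hashing and Tail Bounds}
Let $U\ge N$ be a power of two, and let $\mu<U$ be a random odd number. The map $p\mapsto\mu p\bmod U$ permutes $\{0,\ldots,U-1\}$. The images of two distinct numbers agree in their $\ell$ leading bits with probability at most $2/2^{\ell}$ \cite{DHKP97}.

We also use a standard tail bound. Suppose that, in a sequence of trials, the success probabilities conditioned on the past are bounded by fixed numbers whose sum is at most $\nu$. Then
\begin{equation}\label{tail}
\Pr[\text{at least $k$ successes}]\le(e\nu/k)^k ,
\end{equation}
which is at most $2^{-k}$ for $k\ge6\nu$.

\section{Hull Edges in Any Order}

\subsection{Assumptions}
By symmetry it suffices to compute the upper hull, and the words \emph{vertex} and \emph{edge} refer to that hull. We assume that $N$ is large and that $S$ is an integer with $\lg N\le S\le N$, since more space would not improve our bounds. Put $s=\lfloor S/\lg N\rfloor$. Lines are non-vertical, and ``above'' is meant strictly.

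For vertices $a$ and $b$, with $a$ on the left, the \emph{chain} $(a,b)$ consists of the edges between them. Its \emph{slab} is the open vertical strip between $a$ and $b$. Our basic routine is given $a$, $b$, and a set $Q$ of input points that contains all vertices in the slab.

If a vertex $u$ lies strictly between points $p$ and $q$ in $x$-order, then $u$ is above the segment $pq$. Therefore
\begin{equation}\label{fact}
\text{every line through $q$ that passes above $u$ also passes above $p$.}
\end{equation}

\subsection{Gaps}
Prune-and-search algorithms delete points, and we have no room to record the deletions. Instead we describe each subproblem by three points. A \emph{gap} is a triple $(a,v,b)$, where $(a,b)$ is a chain and $v$ is any input point. Its \emph{conflict set} $K(a,v,b)$ consists of the points $q\in Q$ in the slab such that some line through $q$ passes above $a$, $v$, and $b$. Membership is decided with $O(1)$ tests.

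Every vertex in the slab, except possibly $v$, belongs to the conflict set. So if that set is empty, the chain is known. It consists of $av$ and $vb$ if $v$ is in the slab and above $ab$, and of the single edge $ab$ otherwise.

\subsection{Operations}
A gap $(a,v,b)$ with conflict set $K$ supports two operations. Each uses $O(1)$ words and at most three passes over $Q$.

\begin{description}
\item[\op{wrap}:] Find the vertex $a'$ following $a$ by one step of gift wrapping, and report $aa'$. Replace the gap by $(a',v,b)$, or delete it if $a'=b$.

\item[\op{split}:] Count the points of $K$. If there are none, report the chain and delete the gap. Otherwise fetch 30 independent uniform samples from $K$. Let $W$ consist of the samples, $a$, $b$, and also $v$ if it is in the slab. Let $a=v_0,\ldots,v_r=b$ be the upper hull of $W$, and let $\ell_i$ be the line through $v_{i-1}$ and $v_i$. For $1\le i\le r$, find the point $m_i$ of $Q\cup\{a,b\}$ in the closed slab that is highest relative to $\ell_i$, taking the rightmost one in a tie. Put $m_0=a$ and $m_{r+1}=b$. Replace the gap by those triples $(m_i,v_i,m_{i+1})$, $0\le i\le r$, for which $m_i\ne m_{i+1}$.
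\end{description}

By (\ref{fact}), \op{wrap} can only shrink the conflict set. In \op{split}, the points $m_i$ are vertices in left-to-right order, so the at most 33 new chains partition the old one. We now bound their conflict sets by a sampling argument in the style of Clarkson and Shor \cite{CS89}.

Let $q\in K(m_i,v_i,m_{i+1})$, and let $\ell$ be a line through $q$ that passes above these three points. If $i\ge1$, then $q$ is to the right of $m_i$ and not higher than $m_i$ relative to $\ell_i$. Since $\ell$ passes above $m_i$, its slope is smaller than that of $\ell_i$. Symmetrically, if $i<r$, its slope is larger than that of $\ell_{i+1}$. Hence the parallel to $\ell$ through $v_i$ supports $W$ from above. This has two consequences.
\begin{itemize}
\item The line $\ell$ passes above all of $W$. If $v\notin W$, it passes above $v$ too, by (\ref{fact}). Thus $q\in K$.
\item The point $q$ is above $\ell_i$ if it is left of $v_i$, and above $\ell_{i+1}$ if it is right of $v_i$.
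\end{itemize}

Each $\ell_i$ is spanned by two of the at most 33 entries of $W$. Fix two entries and condition on their values. If more than $|K|/4$ points of $K$ are above their line, then the other samples, of which there are at least 28, all avoid these points with probability at most $(3/4)^{28}$. As $\binom{33}{2}(3/4)^{28}<1/2$, with probability at least $1/2$ no $\ell_i$ has more than $|K|/4$ points of $K$ above it. In that case every new conflict set $K_i$ has at most $|K|/2$ points. The sets $K_i$ are always disjoint subsets of $K$, so
\begin{equation}\label{shrink}
\mathbb{E}\Big[\sum_i|K_i|^2\Big]\le|K|\cdot\mathbb{E}\big[\max_i|K_i|\big]\le\tfrac34|K|^2 .
\end{equation}

\subsection{Our Algorithm}
The routine $\op{enumerate}(a,b,Q)$ starts with the gap $(a,a,b)$ and proceeds in rounds until no gap is left. If there are at least $s$ gaps, the round wraps all of them. Otherwise it splits all of them. Thus there are never more than $33s$ gaps, and no recursion stack is needed.

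The gaps are kept sorted and share their passes, much as Voronoi cells do in \cite{BKM+18}. A scanned point is first compared with $a$ and $b$. If it lies in the slab, a binary search finds the only gap that can use it.

Two auxiliary routines use $O(1)$ words each. The first selects a point of given $x$-rank in a slab by randomized quickselect, storing only the two current fences. This takes $O(\lg N)$ passes in expectation. The second finds the \emph{bridge} over a coordinate $\xi$, that is, the edge $uu'$ with $x(u)\le\xi<x(u')$. It splits repeatedly, keeping only the gap whose chain contains the bridge.

To make the binary searches cheap, put $m=\lceil\lg s\rceil$ and consider the bridges over the points of $x$-rank $\lceil jN/m\rceil$, for $1\le j<m$. Removing these bridges cuts the hull into at most $m$ chains, which we call \emph{pieces}. The slab of a piece contains $O(N/\lg s)$ points. We generate the bridges and pieces from left to right, print each bridge once, and call \op{enumerate} on each piece, with $Q$ the whole input.

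\subsection{Analysis}
A wrapping round reports at least $s$ edges, so at most $k/s+1$ such rounds are needed to report $k$ edges.

For the splitting rounds, let $\Phi$ be the sum of the squared sizes of all conflict sets. Initially $\Phi\le N^2$. Wrapping does not increase $\Phi$, and by (\ref{shrink}) a splitting round multiplies its expectation by at most $3/4$. A splitting round that begins with $\Phi=0$ is the last round. So there are more than $i$ splitting rounds with probability at most $N^2(3/4)^{i-1}$, and their expected number is $O(\lg N)$. The same argument shows that a bridge is found in $O(N\lg N)$ expected time.

Apart from its passes, a round spends $O(S)$ expected time on bookkeeping and on generating $O(s)$ random ranks. We have proved the following.

\begin{lemma}\label{lem:enum}
Suppose that $Q$ can be scanned in time $\tau$ and has $M$ points in the slab of $(a,b)$. Then $\op{enumerate}(a,b,Q)$ reports each edge of the chain once and uses $O(S)$ bits. It produces its first $k$ edges, or all edges if there are fewer, in expected time
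\[
O\big((k/s+\lg N)(\tau+M\lg s+S)\big).
\]
\end{lemma}

For a piece, the second factor is $O(N)$. The $m$ pieces have at most $h$ edges in total, and generating them takes $O(mN\lg N)$ expected time. The total is $O(Nh/s+N\lg N\lg s)$.

\begin{theorem}\label{thm:any}
For any $S\ge\lg N$, the hull edges, and hence the extreme points, can be reported in some order using $O(S)$ bits and $O((Nh/S+N\lg S)\lg N)$ expected time.
\end{theorem}

\section{Hull Edges in Clockwise Order}

\subsection{Motivation for Filtering}
A chain of $S$ edges can be enumerated in $O(\lg N)$ expected passes, but only $O(s)$ of its edges fit in memory for sorting. Halving the chain recursively would multiply the time by a growing factor. We avoid this by making the passes cheaper at each level of the recursion. To do so we record the positions of the vertices approximately, spending more bits on those that are due to be printed soon. The idea of approximate positions comes from Pagter and Rauhe \cite{PR98} and from navigation piles \cite{DEK15}.

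We assume that $\lg^2N\le S\le N/\lg^2N$. For larger $S$, the algorithm of \cite{DEK15} takes $O(N\lg^2N)=O(N\lg N\lg S)$ time, which is within our target.

\subsection{Filters}
Let $k_j=\lceil(3/4)^jS\rceil$; we will only need $j=O(\lg\lg N)$. Consider a chain that is part of a piece and has at most $k_j$ edges. A \emph{level-$j$ filter} for it is a set of array positions that includes all vertices in its slab. At level 0 the filter is the whole array.

For $j\ge1$, let $U$ be the least power of two with $U\ge N$, and draw a fresh odd multiplier $\mu$. Let $2^\ell$ be the least power of two that is at least $\min\{U,8^jk_j\}$. The \emph{bucket} of position $p$ is given by the $\ell$ leading bits of $\mu p\bmod U$. The filter is the union of the buckets that contain a vertex in the slab. It has the following properties.

\begin{itemize}
\item \emph{Space.} We store the sorted bucket numbers by their differences, in Elias $\gamma$ code. There are at most $k_j$ differences, and their sum is $O(8^jk_j)$. By concavity of the logarithm they take $O((j+1)k_j)$ bits, which is $O(S)$.

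\item \emph{Scanning.} We list the positions in a bucket by multiplying by $\mu^{-1}$ modulo $U$ and skipping values that are at least $N$. A scan takes $O(S+k_jU/2^\ell)=O(S+N/8^j)$ time.

\item \emph{Points in the slab.} A point that is not a vertex falls into the filter with probability at most $2/8^j$. (If $2^\ell=U$, it never does.) The expected number of filter points in the slab is therefore $O(k_j+N/(8^j\lg s))$.
\end{itemize}

By Lemma~\ref{lem:enum}, enumerating the chain, or any part of it, over its level-$j$ filter takes expected time
\begin{equation}\label{cost}
O\big((N/8^j+S\lg N)\lg N\big).
\end{equation}
A level-$(j+1)$ filter for a part of the chain is built during one such enumeration. We buffer $s$ edges at a time, sort the bucket numbers of their endpoints, and merge them into a new copy of the list. The $O(\lg N)$ merges take $O(S)$ time each.

\subsection{Our Algorithm}
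The routine $\op{report}(a,b,j)$ is given a chain with at most $k_j$ edges and a level-$j$ filter for it. All its enumerations use this filter and print nothing.
\begin{enumerate}
\item Count the number $k$ of edges. If $k\le s$, store the edges, sort them, print them, and return.
\item Choose an edge $e$ uniformly at random with one enumeration, and count the edges to its left with another. Repeat until each side of $e$ has at most $3k/4$ edges.
\item Build a level-$(j+1)$ filter for the left side and recurse on it. Print $e$. Then treat the right side in the same way as the left.
\end{enumerate}

The routine $\op{divide}(a,b)$ cuts a chain into parts that are short enough for \op{report}.
\begin{enumerate}
\item Choose $i\in\{1,\ldots,S\}$ uniformly. Run \op{enumerate} over the whole input, printing nothing, until it has produced $S$ edges. Keep the $i$th of them, and call it $e$.
\item If the chain turns out to have fewer than $S$ edges, call $\op{report}(a,b,0)$ and return.
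\item Otherwise we say that the call \emph{overflows}. For each side of $e$ whose slab contains input points, find the bridge over their median $x$-coordinate. Removing $e$ and these bridges leaves at most four chains. Recurse on them from left to right, printing the removed edges in their places.
\end{enumerate}
The main algorithm generates the pieces as before and applies \op{divide} to each. The edges are then printed from left to right.

\subsection{Analysis}
Consider a call $\op{report}(a,b,0)$. Each attempt in step 2 succeeds with probability at least $1/2$, so a call at level $j$ costs (\ref{cost}) apart from its recursive calls. There are at most $2^j$ calls at level $j$. The leaves of the recursion are disjoint chains, each with at least $s/4-1$ edges unless the root is a leaf. So there are $O(S/s)=O(\lg N)$ calls in all, and the expected time is
\[
O\Big(\sum_{j\ge0}2^j\,\frac{N\lg N}{8^j}+S\lg^3N\Big)=O(N\lg N).
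\]
The recursion has depth $O(\lg\lg N)$. The filters on the stack take $\sum_jO((j+1)k_j)=O(S)$ bits, and the scratch space of \op{enumerate} is reused.

It follows that a call of \op{divide} takes $O(N\lg N)$ expected time, apart from its recursive calls to \op{divide}. Each such recursive call at least halves the number of points in the slab. The stack therefore has $O(\lg N)$ frames of $O(1)$ words each, which is $O(S)$ bits. This is where we need $S\ge\lg^2N$.

It remains to count the calls. An overflow is \emph{balanced} if its chain has at least $\lfloor S/4\rfloor$ edges on each side of $e$. Since $i$ is independent of the enumeration, each overflow is balanced with probability at least $1/2$, whatever happened before. Take two balanced overflows. The edge chosen by the earlier one lies outside the chain of the later one, so the two chosen edges are separated by at least $\lfloor S/4\rfloor$ edges. Hence there are at most $h/\lfloor S/4\rfloor$ balanced overflows, and the expected number of overflows is $O(h/S)$. Each overflow creates at most four calls, so the expected number of calls is $O(h/S+\lg s)$.

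\begin{theorem}\label{thm:order}
For any $S\ge\lg^2N$, the convex hull can be printed in clockwise order using $O(S)$ bits and $O((Nh/S+N\lg S)\lg N)$ expected time.
\end{theorem}

This algorithm, gift wrapping, and the algorithm of \cite{DEK15} print the same sequence. Interleaving them achieves the smallest of the three time bounds.

\subsection{Getting Rid of Randomness}
A \emph{$1/4$-approximation} of a point set is a subset in which the fraction of points lying in any halfplane differs from the true fraction by at most $1/4$. Bagchi, Chaudhary, Eppstein, and Goodrich \cite{BCEG07} show how to compute one of constant size deterministically, in one pass, with $\lg^{O(1)}N$ words and $\lg^{O(1)}N$ time per point.

Use such an approximation of $K$ as the sample in \op{split}. No sample point is above a line $\ell_i$, so at most $|K|/4$ points of $K$ are. Every split thus halves the conflict sets, and there are $O(\lg N)$ splitting rounds. Likewise, replace the median of a slab by the median of an approximation, which leaves at most $3/4$ of the points on either side.

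Now let $s=\lfloor S/\lg^cN\rfloor$ for a large enough constant $c$, and use gift wrapping if $s<4$. Otherwise run \op{divide} on the whole hull with threshold $s$ instead of $S$, storing the edges produced. If there are fewer than $s$, sort and print them. If there are $s$, let $e$ be the middle one in $x$-order. The separation argument above bounds the number of calls by $O(h/s+1)$. Each call makes $O(\lg N)$ passes of cost $N\lg^{O(1)}N$, and the stack has $O(\lg N)$ frames.

\begin{theorem}\label{thm:det}
For any $S\ge\lg N$, the convex hull can be printed in clockwise order deterministically, using $O(S)$ bits and $(Nh/S+N)\lg^{O(1)}N$ worst-case time.
\end{theorem}

\section{Lower Bounds}

\subsection{The Borodin-Cook Method}
Borodin and Cook \cite{BC82} cut a computation into stages and show that, on a random input, a stage makes little progress from any starting configuration. Both of our proofs follow this plan.

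Fix $N$ large, $5\le h\le N$, and $S\ge\lg N$. An input is \emph{admissible} if it has $N$ points, at most $h$ of them extreme. Consider an algorithm with at most $2^S$ configurations. Suppose that, on every admissible input, it runs in expected time at most $T$ and prints exactly the extreme points, in any order, with probability at least $2/3$. We may assume that $T\le N^2$.

Take two admissible inputs with different answers, and use the same random bits on both. With probability at least $1-\frac1{10}-\frac13-\frac13=\frac7{30}$, the first computation halts within $10T$ steps and both computations are correct. Hence:
\begin{equation}\label{diff}
\parbox{0.82\textwidth}{With probability at least $7/30$, one of the first $10T$ steps on the first input would have a different outcome on the second input.}
\end{equation}
In particular $T=\Omega(N)$: take a triangle with $N-3$ interior points, and move any one of them outside.

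Now fix the random bit used at each time step, and let the input be random. A \emph{start} is a configuration together with a time less than $N^3$, so there are at most $2^{4S}$ starts. A \emph{run} is the computation of a given length from a given start. An event about a run is \emph{rare} if, for each start, its probability is $O(2^{-5S})$. We will name only a constant number of kinds of rare events. With probability $1-O(1/N)$, none of them occurs for any start.

\subsection{The General Model}
We adapt Beame's argument for unique elements \cite{Bea91}. Let $m=\min\{h,\lfloor N/2\rfloor\}-2$, $n=N-m-2$, and $L=7N^2$. Store the points $a_i=(Li,-Li^2)$, for $0\le i\le m+1$, at fixed positions. Number the other positions $p=1,\ldots,n$. Independently, each of them receives label $i$ with probability $1/n$, for every $i\in\{1,\ldots,m\}$, and is otherwise blank. A position $p$ with label $i$ holds $a_i+(p,4Np)$. A blank position holds $(p,-(m+1)p)$, which lies on the segment $a_0a_{m+1}$. No two points share a coordinate.

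Call $i\in\{1,\ldots,m\}$ \emph{free} if no position has label $i$. If $i$ is free, then $a_i$ is the unique maximizer of $y+2ix$, so it is extreme. Otherwise $a_i$ lies below the segment from $a_{i-1}$ to a point labelled $i$, and is not extreme. The points labelled $i$ lie on a ray from $a_i$, so at most one of them is extreme. The input is therefore admissible.

Each $i$ is free with probability $(1-1/n)^n\ge1/4$. Hence, with probability at least $1/7$, at least $m/8$ indices are free.

A run of length $\lfloor n/2\rfloor$ leaves at least $n/2$ labels unread. Suppose it prints $k$ distinct points among $a_1,\ldots,a_m$. Given what it has read, these are all extreme with probability at most $(1-k/n)^{n/2}\le e^{-k/2}$. So it is rare for such a run to print at least $10S$ of these points and be right about all of them.

The algorithm is correct within $10T$ steps with probability more than $1/2$. Thus there are an input and random bits for which it is correct within $10T$ steps, at least $m/8$ indices are free, and no rare event occurs. This gives $10S\lceil10T/\lfloor n/2\rfloor\rceil\ge m/8$. Together with $T=\Omega(N)$, we obtain the following.

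\begin{theorem}\label{thm:general}
Let $5\le h\le N$ and $S\ge\lg N$. In the general model, finding the extreme points of all admissible inputs with $O(S)$ bits and error probability at most $1/3$ requires $\Omega(Nh/S)$ expected time.
\end{theorem}

\subsection{A Hierarchical Input}
To gain a logarithmic factor in the test model, we measure progress by the points shown \emph{not} to be extreme. Many points will lie just below hull edges. Checking them quickly requires knowing where they are, which costs $\Omega(\lg N)$ bits per edge. The proof draws on the comparison-counting arguments for element distinctness of Borodin et al.\ \cite{BFMUW87} and Yao \cite{Yao94}, whose induction over scales we imitate. Infinitesimal perturbations have been used against tests of bounded arity by Erickson \cite{Eri99}.

Fix $0<\eps<1$ and let $h\le N^{1-\eps}$. From now on, constants may depend on $\eps$ and $d$. Put
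\[
R=\lceil N^{\eps/8}\rceil,\qquad g=R^4,\qquad \rho=R^{-6},\qquad h'=\lfloor(h-3)/2\rfloor .
\]
Let $I\ge1$ be the least integer with $R^I\ge h'$, and let $J=I+1$. Note that $J=O(1)$.

We use a tree of depth $J$. The root has $\lfloor h'/R^{I-1}\rfloor\le R$ children, and nodes of depth $1,\ldots,I-1$ have $R$ children. Nodes of depth $I$ are called \emph{groups}. Each group has $g$ children, called \emph{cells}. Let $C_j$ be the number of nodes of depth $j$, and let $G=C_I$. Then $h'/2\le G\le h'$ and $C_J=Gg=O(N^{1-\eps/2})$.

The random input is determined by the following independent choices.
\begin{itemize}
\item Each group chooses one of its cells uniformly. This is its \emph{special} cell.
\item Each position $p\in\{1,\ldots,N-2\}$ chooses a cell uniformly. We view this choice as a sequence of $J$ \emph{digits}, the child numbers on the path from the root. We say that $p$ lies \emph{in} every node of this path.
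\item Each such position also chooses a \emph{type}. It is a \emph{left key} or a \emph{right key} with probability $\rho/2$ each, and is \emph{plain} otherwise.
\end{itemize}
The expected number of keys of each kind in a group is $\Omega(R^2)$. So, with probability $1-O(1/N)$, every group has keys of both kinds. We call such an input \emph{complete}. A plain position in a special cell is called \emph{critical}. The expected number of critical positions is $\Omega(N/g)$.

Next we assign coordinates. The algorithm has finitely many configurations, so it uses finitely many polynomials. For each non-root node $v$, choose real numbers $\alpha_v$ and $\beta_v$ such that $\alpha_v$ is within $1/10$ of the child number of $v$ and $0<\beta_v<1/10$. Choose all these numbers algebraically independent over the field generated by the coefficients of the polynomials.

Let $\delta>0$ be sufficiently small. We impose only finitely many conditions on it, and it does not depend on the random choices. In geometric estimates, $O(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$ with everything else fixed.

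We describe a point by $(x,w)$, where $w=y+x^2$. For a cell $c$ with path $v_1,\ldots,v_J=c$, put
\[
x_c=1+\sum_{j=1}^J\alpha_{v_j}\delta^j,\qquad w_c=\sum_{j=1}^J\beta_{v_j}\delta^{2j}.
\]
A plain position $p$ in cell $c$ holds $(x_c+p\delta^{J+1},\,w_c)$. A key $p$ in a group whose special cell is $c$ holds
\[
x=x_c\pm(g+1)\delta^J+p\delta^{J+1},\qquad w=w_c+(1+\delta^2)(x-x_c)^2,
\]
with the minus sign for a left key. The two remaining positions hold the \emph{anchors} $(x,w)=(0,0)$ and $(2,0)$. To \emph{lift} a critical position means to add $\delta^{2J+1}$ to its $w$-coordinate.

The $x$-coordinates are distinct. Any two points other than the anchors differ in $w$ by $o(1)$ times their difference in $x$, so the $y$-coordinates are distinct too. All these points are close to $(x,y)=(1,-1)$, so the lower hull is the segment between the anchors.

For a special cell $c$, define
\[
H_c=w-w_c-(x-x_c)^2=y+2x_cx-x_c^2-w_c .
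\]
This is the height of a point above a certain line. Its values are as follows.
\begin{itemize}
\item A key in the group of $c$ has $H_c=\delta^2(x-x_c)^2$, which is positive and $O(\delta^{2J+2})$.
\item A plain position $p$ in $c$ has $H_c=-p^2\delta^{2J+2}$. After lifting, it has $H_c=(1-o(1))\delta^{2J+1}$.
\item Any other point has $H_c<0$. For the anchors, $H_c=-1+o(1)$. For the rest, let $j$ be the depth at which the point's path first differs from that of $c$. Then $|x-x_c|\ge(0.8-o(1))\delta^j$ and $w-w_c\le(0.1+o(1))\delta^{2j}$.
\end{itemize}
In a complete input, the leftmost and rightmost points of a group are keys. All other points of the group lie below the segment joining these two. For plain points this is because $H_c<0$, and for keys it is because $\delta^2(x-x_c)^2$ is strictly convex. So there are at most $2G+2\le h-1$ extreme points. A lifted point is the unique maximizer of $H_c$, and lifting it creates no other extreme point.

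\begin{lemma}\label{lem:geometry}
A complete input is admissible, and none of its critical positions is extreme. Lifting any one critical position makes it extreme and keeps the input admissible.
\end{lemma}

\subsection{What a Test Reveals}
Consider a test involving a position $p$, and a node $v$ of depth $j\ge1$. Suppose that the coordinates of the other points in the test do not involve $\alpha_v$ or $\beta_v$. Suppose also that $p$ is placed at
\begin{equation}\label{place}
(x_0+\delta^jX,\;w_0+\delta^{2j}W),\qquad (X,W)=(\alpha_v,\beta_v)+O(\delta),
\end{equation}
where $x_0$ and $w_0$ are the parts of the above sums that precede the terms of $v$.

Substitute this into the test polynomial and expand it as $\sum_i\delta^if_i(X,W)$. The coefficients of the $f_i$ lie in a field over which $\alpha_v$ and $\beta_v$ are algebraically independent. Either all $f_i$ vanish identically, or the first nonzero one satisfies $f_i(\alpha_v,\beta_v)\ne0$ and determines the sign. In both cases, the outcome is the same for all the placements of the form (\ref{place}) that occur in our construction.

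Say that a test \emph{ties} a node if at least two of its positions lie in that node. We use the observation in two ways.

First, let $j\le I$, and let $p$ be the only position of the test in $v$. Then (\ref{place}) holds whatever the later digits of $p$, its type, and the special cell of its group may be. So the outcome does not depend on them.

Second, let $p$ be critical and let $v$ be its cell. Say that a test involving $p$ \emph{certifies} $p$ if it ties $v$ or involves a key in the group of $p$. If the test does not certify $p$, then lifting $p$ does not change its outcome.

By the first point, a run can be simulated while revealing the random choices only as needed. For each position $p$ of a test, do the following.
\begin{enumerate}
\item Reveal the first digit of $p$.
\item For $j=1,\ldots,I$, if the test ties the depth-$j$ node of $p$, reveal digit $j+1$ of $p$.
\item If the test ties the group of $p$, reveal the type of $p$. If $p$ is a key, also reveal the special cell of the group, and call the group \emph{exposed}.
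\end{enumerate}
Positions in tied groups now have known coordinates. The first point applies to each of the other positions, one at a time.

\begin{lemma}\label{lem:reveal}
The outcome of every test is determined by the revealed choices. Lifting a critical position can change the outcome only of tests that certify it.
\end{lemma}

Each run is simulated from scratch, with nothing revealed at its start. Since the choices are independent, the unrevealed ones keep their original distribution throughout the simulation.

\subsection{Counting Ties}
Consider a run of length $t$ and a depth $j\ge1$, and put $\lambda=t/C_j+\lg N$. The run inspects at most $dt$ positions. Their cells, taken in order of first inspection, are independent and uniform.

By (\ref{tail}), a fixed set of $b$ nodes of depth $j$ contains more than $6db\lambda+5S$ inspected positions with probability at most $N^{-6b}2^{-5S}$. There are at most $N^b$ such sets. Summing over $b$, the following holds apart from a rare event:
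\begin{equation}\label{load}
\parbox{0.82\textwidth}{For every $b\ge1$, any $b$ nodes of depth $j$ contain at most $6db\lambda+5S$ inspected positions.}
\end{equation}

Now let $j\le I$, let $a$ be the number of children of a depth-$j$ node, and fix a number $b$. We claim that the following holds apart from a rare event:
\begin{equation}\label{step}
\parbox{0.82\textwidth}{If the run ties at most $b$ nodes of depth $j$, then it ties $O(b\lambda^2/a+S)$ nodes of depth $j+1$.}
\end{equation}

Call a depth-$j$ node \emph{crowded} if it contains more than $12d\lambda$ inspected positions. If the crowded nodes contain $Z$ such positions in total, then (\ref{load}) gives $Z\le Z/2+5S$. So $Z\le10S$, and at most $5S$ children of crowded nodes are tied.

For the other nodes, recall that digit $j+1$ of a position is revealed only when its depth-$j$ node is tied. Count such a revelation as a trial if this node is among the first $b$ tied nodes of depth $j$, and fewer than $12d\lambda$ digits have so far been revealed for the choice of its child. The trial succeeds if the new digit equals one of those earlier digits. There are $O(b\lambda)$ trials, and each succeeds with conditional probability at most $12d\lambda/a$. By (\ref{tail}), there are $O(b\lambda^2/a+S)$ successes, apart from a rare event. If at most $b$ nodes of depth $j$ are tied, every tied child of an uncrowded node accounts for a success of its own. This proves (\ref{step}).

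Write $\tilde O(f)$ for $f\lg^{O(1)}N$, and assume that no rare event occurs for any start. We show by induction on $j=1,\ldots,I$ that every run of length $C_{j-1}$ ties $\tilde O(S)$ nodes of depth $j$.

For $j=1$, the run is a single test. For the step from $j<I$ to $j+1$, note that a run of length $C_j$ consists of at most $R$ runs of length $C_{j-1}$. So it ties $b=\tilde O(RS)$ nodes of depth $j$. Apply (\ref{step}) with $a=R$ and $\lambda=O(\lg N)$. There are only $O(1)$ levels, so the exponent of $\lg N$ stays bounded.

In particular, a run of length $C_{I-1}$ ties $\tilde O(S)$ groups. By (\ref{load}) these groups contain $\tilde O(S)$ inspected positions, so the run reveals $\tilde O(S)$ types.

Finally, a run of length $RG$ consists of at most $R^2$ runs of length $C_{I-1}$, so it ties $b=\tilde O(R^2S)$ groups. Applying (\ref{step}) with $a=R^4$ and $\lambda=O(R)$, it ties $\tilde O(S)$ cells.

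\begin{lemma}\label{lem:ties}
With probability $1-O(1/N)$, every run of length $C_{I-1}$ reveals $\tilde O(S)$ types, and every run of length $RG$ ties $\tilde O(S)$ cells.
\end{lemma}

\subsection{Analysis}
A \emph{stage} is a run of length $t=Gg\lceil\lg N\rceil$; note that $t\le N$. We show that a stage certifies $O(S)$ critical positions. Put $k=\lceil80S/(\eps\lg N)\rceil$. If $\nu=\tilde O(S/R)$, then the bound in (\ref{tail}) is at most $R^{-k/2}\le2^{-5S}$. We use this twice.

\emph{Exposed groups.} A stage consists of at most $R^5\lceil\lg N\rceil$ runs of length $C_{I-1}$. By Lemma~\ref{lem:ties}, it reveals $\tilde O(R^5S)$ types. Each newly revealed type is a key with probability $\rho=R^{-6}$. So it is rare for a stage to respect this bound on types and yet expose $k$ or more groups.

\emph{Hit groups.} A stage consists of $R^3\lceil\lg N\rceil$ runs of length $RG$, so it ties $\tilde O(R^3S)$ cells. Say that a group is \emph{hit} if the stage ties its special cell without exposing it. Condition on everything revealed during the stage. This fixes the set of tied cells, while the special cells of the unexposed groups remain independent and uniform. The probabilities of the hits thus sum to $\tilde O(R^3S)/g=\tilde O(S/R)$. So it is rare for a stage to respect the bound on tied cells and yet hit $k$ or more groups.

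A position certified in a stage lies in the special cell of a group that is exposed or hit in that stage. There are fewer than $2k$ such cells. Apply (\ref{load}) at depth $J$, where $\lambda=O(\lg N)$. These cells contain $O(k\lg N+S)=O(S)$ inspected positions, as claimed.

The exceptional inputs have probability $O(1/N)$ and contribute $O(1)$ certified positions in expectation. Hence, for every choice of the random bits, the expected number of positions certified in the first $10T$ steps is $O(S\lceil10T/t\rceil)$.

On the other hand, consider a complete input and any of its critical positions. By Lemmas~\ref{lem:geometry} and~\ref{lem:reveal} and by (\ref{diff}), this position is certified in the first $10T$ steps with probability at least $7/30$ over the random bits. Averaging over the input, the expected number of certified positions is $\Omega(N/g)$. Comparing the two bounds gives
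\[
10T+t=\Omega\Big(\frac{Nt}{gS}\Big)=\Omega\Big(\frac{NG\lg N}{S}\Big).
\]
Since $t\le N=O(T)$ and $G=\Omega(h)$, we have proved our main lower bound.

\begin{theorem}\label{thm:test}
Fix $\eps>0$ and $d$. Let $5\le h\le N^{1-\eps}$ and $S\ge\lg N$. In the test model, finding the extreme points of all admissible inputs with $O(S)$ bits and error probability at most $1/3$ requires $\Omega(Nh\lg N/S)$ expected time.
\end{theorem}

When $h\ge S\lg S$, this matches Theorems~\ref{thm:any} and~\ref{thm:order}.

\begin{corollary}
Fix $\eps>0$ and $d\ge4$. Let $S\ge\lg N$ and $S\lg S\le h\le N^{1-\eps}$. In the test model with $O(S)$ bits, the optimal expected time for finding the extreme points of $N$ points, at most $h$ of which are extreme, is $\Theta(Nh\lg N/S)$. If $S\ge\lg^2N$, the same holds for printing the hull in clockwise order.
\end{corollary}

\section{Concluding Remarks}

\subsection{Summary}
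When all points may be extreme, navigation piles produce $\Theta(S)$ hull vertices per $O(N)$ time, for $S\le N/\lg N$. When $S\lg S\le h\le N^{1-\eps}$, the best possible rate in the test model is $\Theta(S/\lg N)$ vertices, that is, a constant number per word of workspace. The upper bound rests on gaps of constant size, and on filters that shrink the input as the chains get shorter. The lower bound rests on the cost of remembering where a hull edge passes close to the other points.

\subsection{Related Developments}
Output-sensitive hulls have recently been studied under other resource limits. Afshani, Brodal, and Sitchinava \cite{ABS26} show that a deterministic algorithm cannot be optimal in both time and I/Os. Das, Sun, and Varela \cite{DSV26} compute the hull with $\tilde O(\sqrt{Nh})$ quantum queries. Like us, they advance many subproblems together in an unsorted array that they do not rearrange.

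\subsection{Open Problems}\label{sec:open}
Our bounds are not tight in the following cases.
\begin{enumerate}
\item For $h=N^{1-o(1)}$, Theorem~\ref{thm:test} does not apply, and by \cite{DEK15} its logarithmic factor must vanish as $h$ approaches $N$. Is the main term $Nh\lg(2N/h)/S$ throughout?
\item For $h<S\lg S$, the additive term of our upper bound dominates. We do not know how far it can be reduced.
\item For $\lg N\le S<\lg^2N$, we attain $O(Nh\lg N/S)$ as the main term only for unordered output.
\item Our optimal algorithms are randomized. Can the polylogarithmic loss in Theorem~\ref{thm:det} be avoided?
\item In the general model, a factor of $\lg N$ separates the main terms of our upper and lower bounds.
\end{enumerate}

\end{document}
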